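\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EB}{\mathcal{E}_B}
\newcommand{\Wb}{W_{\mathrm{bulk}}}
\newcommand{\Wo}{W_{\mathrm{ops}}}

\title{Optimal Cost of a Nonlocal Maxwell Demon:\\
A Linear Law for Teleporting Ergotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonlocal Maxwell demon lets one party extract work using the measurement
record of a distant partner. A recent surface-code proposal assigned to this
task an irreducible cost quadratic in the separation $N$. We show that the
optimal cost is linear in $N$ and find its coefficient. We allow arbitrary
codes, networks and two-way classical communication. The demon's measurement
basis is drawn at random after the resource is shared, so classical
correlations cannot perform the task. For dephasing links with error
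probability $p$, the minimal dissipation per unit of teleported ergotropy is
exactly $N\kappa$ in the large-block limit. A one-parameter minimisation gives
$\kappa$ for every hardware cost, and $\kappa=4p(1-p)/(1-2p)^2$ when that cost
vanishes. The maximal efficiency is $1/(2+N\kappa)$ and the thermodynamic
horizon is $1/\kappa$. On a general network, $N\kappa$ becomes a shortest-path
distance. Ideal stations attain the optimum with stabiliser codes whose
syndrome registers are deliberately kept mixed. For depolarising links with
$p\le0.015$, our upper and lower bounds agree within a factor of $2.4$. A
linear lower bound also holds for all nearest-neighbour circuits with
circuit-level noise.
\end{abstract}

\section{Introduction}

Information has a price in work. Clearing one bit costs at least
$k_BT\ln2$~\cite{Landauer,Bennett}, and a measurement record raises the work
available from a system by at most $k_BT$ times their mutual
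information~\cite{SagawaUeda}. Work obtained in this way can be stored as the
ergotropy of a battery~\cite{Allahverdyan,Francica}. These statements do not
say what it costs to place the measurement far from the engine.

Quantum energy teleportation separates the two by using ground-state
correlations~\cite{Hotta}, and repeaters can extend its range~\cite{Repeater}.
Abd-Rabbou and Qiao~\cite{AQ} proposed a finite-temperature demon whose two
halves share a surface code. They argued that causality forces a strip of
length $N$ to be monitored for a time proportional to $N$. This gives a bulk
cost $\Wb\propto N^2$ and a horizon
$N_{\max}\propto\sqrt{\Delta E/\varepsilon_m}$, where $\Delta E$ is the
battery energy and $\varepsilon_m$ the cost of a stabiliser measurement. They
concluded that no code or decoder can improve this scaling.

Other work addresses parts of the problem. One-shot fault-tolerant schemes
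create distant Bell pairs in constant depth~\cite{RBH,ChoeKoenig,Harley}, with
$O(N\log^2N)$ operations in Ref.~\cite{ChoeKoenig}, but do not determine the
dissipation. Horodecki \emph{et al.}~\cite{Horodecki} bound the energy consumed
per ebit in a standard distillation setup, with a wide gap between their upper
and lower bounds. Czartowski and Binder~\cite{Czartowski} bound the cost of
resetting a syndrome memory. For classical information, Freitas \emph{et
al.}~\cite{Freitas} study the information transmitted per unit of entropy
produced, and Tanabe~\cite{Tanabe} has found the exact dissipation needed to
store bits under persistent noise. To our knowledge, no exact optimum is known
for quantum correlations when adaptive protocols and two-way communication are
allowed.

This paper provides such an optimum, and three results follow. First, every
protocol dissipates an amount proportional to the teleported ergotropy and to
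the length of the shortest path between the parties. Second, a feed-forward
stabiliser protocol has linear cost, and for dephasing noise it meets the lower
bound, including the constant. Third, these bounds fix the maximal efficiency
and the horizon. When hardware cost dominates, the horizon is inversely
proportional to that cost, in place of the inverse square root of
Ref.~\cite{AQ}.

Section~\ref{sec:model} defines the network, the task and the protocol.
Section~\ref{sec:thermo} states and proves the bounds.
Section~\ref{sec:results} evaluates them and compares them with earlier work.
Section~\ref{sec:conclusion} concludes.

\section{Model and Protocol}
\label{sec:model}

\subsection{Network and System Model}

Stations occupy the vertices of a finite connected graph, and two of them are
Alice and Bob. Registers are finite-dimensional and energetically degenerate.
Each station has a bath at inverse temperature $\beta=1/k_BT$, so maximally
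mixed qubits are freely available. Logarithms are natural. We write $S$ and $H$
for the von Neumann and Shannon entropies, $h$ for the binary entropy and $D$
for the relative entropy.

Work is counted on average. If a step consumes work $W$ and changes the joint
entropy of all registers, quantum and classical, by $\Delta S$, its entropy
production is
\begin{equation}
\Sigma=\Delta S+\beta W\ge0 .
\label{eq:landauer}
\end{equation}
This is Landauer's principle~\cite{ReebWolf}, and it is all that our lower
bounds assume about the stations. For the upper bounds we take the stations to
be ideal. Unitaries are then free, and a register can be taken quasi-statically
from a known state $\rho$ to $\rho'$ at work
$k_BT[S(\rho)-S(\rho')]$~\cite{Skrzypczyk}.

Classical messages travel freely between all stations. Qubits travel only along
edges, which we call links, in either direction. A qubit crossing a link
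suffers independent $\sigma^x$, $\sigma^y$ and $\sigma^z$ flips with
probabilities $p_x,p_y,p_z<\frac12$. We put $\lambda_a=1-2p_a$ and denote the
resulting distribution of Pauli errors by $P$. This noise exchanges no work. In
addition, each transmitted qubit incurs a hardware cost $\varepsilon\ge0$, the
counterpart of $\varepsilon_m$ in Ref.~\cite{AQ}. All these parameters may
depend on the link. A \emph{dephasing} link has $p_x=p_y=0$ and $p_z=p$. A
\emph{depolarising} link with total error probability $p$ has
$\lambda_x=\lambda_y=\lambda_z=\sqrt{1-4p/3}$.

\subsection{Ergotropy Teleportation Protocol}

The task has two phases. In the \emph{distribution} phase, the stations start
from a fully separable state and perform any finite adaptive sequence of local
operations, classical messages and link uses. At the end Alice holds an
$M$-qubit register $A$, and Bob holds an arbitrary system $B$.

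In the \emph{readout} phase, a Haar-random unitary $U$ on $A$ is announced.
Alice applies $U^\dagger$ and feeds $A$ into the classical channel. The channel
dephases it in the computational basis, without exchanging work, and delivers
an $M$-bit record $X$ to Bob. Nothing else is sent.

From a state $\rho$ of $B$ and his bath, Bob can store
$k_BT[\ln\dim B-S(\rho)]$ in a battery. The \emph{teleported ergotropy} is the
average increase of this amount due to the record,
\begin{equation}
\EB=k_BT\;\mathbb{E}_U\,I(X:B)\le Mk_BT\ln2 .
\label{eq:EB}
\end{equation}

Two features of this definition are needed for the cost to be meaningful. It
counts only work that the record makes available, whereas the charging pulse
$\sigma^x_B$ of Ref.~\cite{AQ} could be applied without any message. It also
hides the basis during distribution. If the basis were known, Alice could send
Bob a copy of $M$ random bits in advance over the classical channel, and would
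reach $\EB=Mk_BT\ln2$ at any distance without using a link. Late basis choices
serve the same purpose in steering engines~\cite{Beyer}, and random
measurements are used for daemonic ergotropy in Ref.~\cite{Roy}.

Our protocol follows one path from Alice to Bob. For each link, choose a
distribution $q$ on single-qubit Pauli operators, and let $q*P$ be the
distribution of the product of independent errors drawn from $q$ and $P$.
Choose also a Clifford encoder $V$ on $n$ qubits, of which $M$ are logical and
$n-M$ form the syndrome register. A Pauli error $u$ acts as
\begin{equation}
u\,V\bigl(|\psi\rangle\otimes|0\rangle\bigr)\;\propto\;
V\bigl(\ell(u)|\psi\rangle\otimes|s(u)\rangle\bigr),
\label{eq:code}
\end{equation}
where the syndrome $s(u)$ and the logical Pauli operator $\ell(u)$ are
homomorphisms, phases being ignored. Let $\hat u(s)$ and $\hat u'(s)$ be most
probable errors with syndrome $s$ under $q^{\otimes n}$ and $(q*P)^{\otimes n}$,
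respectively. There are five stages.
\begin{enumerate}
\item Alice prepares $M$ Bell pairs from thermal qubits. She keeps one half as
$A$, and the other half is the logical register.
\item The sending station takes $n-M$ thermal qubits quasi-statically to the
diagonal state $\tau$ given by the distribution of $s(u)$ for
$u\sim q^{\otimes n}$. It applies $\ell(\hat u(s))$ to the logical register,
controlled on the syndrome register, and then applies $V$.
\item The $n$ qubits cross the link.
\item The receiving station applies $V^\dagger$ and then the controlled
correction $\ell(\hat u'(s))^\dagger$. It thermalises the syndrome register
quasi-statically and recovers work. Stages 2--4 are repeated on each link.
\item After the readout, Bob thermalises $X$ and the logical register $B$
quasi-statically, and charges his battery with the work released.
\end{enumerate}
Ordinary error correction is the case in which $q$ is concentrated on the
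identity. For other $q$, the block enters the link already carrying errors.

\section{Thermodynamic Analysis}
\label{sec:thermo}

Let $\Wb$ be $k_BT$ times the entropy produced during distribution, plus all
hardware costs. By Eq.~\eqref{eq:landauer}, this is the net work spent in that
phase minus the free energy stored at its end. Let $\Wo$ be $k_BT$ times the
entropy produced from the readout onwards, averaged over $U$. In a closed cycle
that delivers $\EB$ to Bob's battery, the net work supplied and the efficiency
are
\begin{equation}
W_{\mathrm{in}}=\EB+\Wo+\Wb,\qquad \eta=\EB/W_{\mathrm{in}} .
\label{eq:balance}
\end{equation}

The bounds are expressed through
\begin{align}
\phi(r)&=\tfrac12\bigl[(1+r)\ln(1+r)+(1-r)\ln(1-r)\bigr]
=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)},\label{eq:phi}\\
\kappa(\lambda,\varepsilon)&=\inf_{0<r\le1}
\frac{\beta\varepsilon+\phi(r)-\phi(\lambda r)}{\phi(\lambda r)} .
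\label{eq:kappa}
\end{align}
To each link $e$ we assign two weights,
\begin{equation}
\kappa^-_e=\sup_{\substack{\varepsilon_x+\varepsilon_y+\varepsilon_z=\varepsilon\\
\varepsilon_a\ge0}}\;\sum_{a}\kappa(\lambda_a,\varepsilon_a),\qquad
\kappa^+_e=\inf_q\frac{\beta\varepsilon+H(q*P)-H(q)}{\ln2-H(q*P)},
\label{eq:weights}
\end{equation}
where the infimum runs over $q$ with $H(q*P)<\ln2$. Let $d^\pm$ be the
shortest-path distance from Alice to Bob for the weights $\kappa_e^\pm$. Our
main result has three parts.

\medskip\noindent\textbf{(I) Lower bound.} \emph{For every network, every $M$
and every protocol,}
\begin{equation}
\Wb\ge d^-\bigl[\EB-k_BT\ln(2M+2)\bigr],\qquad
\Wo\ge\EB-k_BT\ln(2M+2).
\label{eq:lower}
\end{equation}

\noindent\textbf{(II) Upper bound.} \emph{Fix $T$, a tolerance $\alpha>0$ and
finitely many link types with $\kappa^+_e<\infty$. There is a constant $C$ such
that, on every path of $N$ such links and for all $M\ge C\ln(2N)$, the
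five-stage protocol achieves}
\begin{equation}
\frac{\EB}{Mk_BT\ln2}\ge1-\alpha,\qquad
\frac{\Wb}{Mk_BT\ln2}\le\sum_e\kappa_e^++\alpha N,\qquad
\frac{\Wo}{Mk_BT\ln2}\le1 .
\label{eq:upper}
\end{equation}

\noindent\textbf{(III) Exact law.} \emph{If all links are dephasing, then
$\kappa_e^-=\kappa_e^+=\kappa(1-2p_e,\varepsilon_e)$, so $d^-=d^+=:d$. For any
fixed $0<f<1$, optimising over all protocols with $\EB\ge fMk_BT\ln2$ gives}
\begin{equation}
\lim_{M\to\infty}\inf\frac{\Wb}{\EB}=d,\qquad
\lim_{M\to\infty}\sup\eta=\frac1{2+d}.
\label{eq:exact}
\end{equation}

The proof of (I) passes through the relative entropy of entanglement
$E_R(\rho)=\min_\xi D(\rho\|\xi)$, where $\xi$ runs over separable states. This
quantity cannot increase under local operations and classical communication
(LOCC)~\cite{VedralPlenio}. We show that ergotropy requires entanglement, and
that entanglement cannot cross a link without dissipation.

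\paragraph{Ergotropy requires entanglement.}
We claim that every state $\rho$ of $AB$ satisfies
\begin{equation}
\beta\EB\le E_R(A:B)+\ln(2M+2).
\label{eq:holevo}
\end{equation}
This extends to entangled states the observation that a random measurement
yields little information about a pure-state ensemble~\cite{JRW}.

Let $\xi=\sum_jw_j|a_j\rangle\langle a_j|\otimes\xi_j$ be a separable state of
full rank. Such states suffice to approach $E_R$. Write $\rho^U$ and $\xi^U$
for the states of $XB$ after the readout, put
$\pi=2^{-M}\mathbf{1}\otimes\xi_B$, and fix an integer $m\ge2$. Apply the Gibbs
variational inequality $\Tr\rho^UK+S(\rho^U)\le\ln\Tr e^K$ to
$K=m\ln\xi^U-(m-1)\ln\pi$. This gives
\begin{equation}
(m-1)D(\rho^U\|\pi)\le mD(\rho^U\|\xi^U)+\ln\Tr e^K .
\label{eq:triangle}
\end{equation}
For Hermitian $Y$ and $Z$, the generalised Golden--Thompson inequality reads
$\Tr e^{m(Y+Z)}\le\Tr(e^{Z/2}e^Ye^{Z/2})^m$~\cite{Araki,Mosonyi}. Hence
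\begin{equation}
\Tr e^K\le Q_m(\xi^U\|\pi):=
\Tr\bigl(\pi^{\frac{1-m}{2m}}\,\xi^U\,\pi^{\frac{1-m}{2m}}\bigr)^m .
\end{equation}
The sandwiched quantity $Q_m$ cannot increase when one channel acts on both
arguments~\cite{FrankLieb}. The channel
$(x,j)\mapsto|x\rangle\langle x|\otimes\xi_j$ prepares $\xi^U$ from the
distribution $w_j|\langle x|U^\dagger|a_j\rangle|^2$, and $\pi$ from
$w_j2^{-M}$. The Haar moments obey
$\mathbb{E}_U|\langle x|U^\dagger|a_j\rangle|^{2m}
=\binom{2^M+m-1}{m}^{-1}\le m!\,2^{-Mm}$. Therefore
\begin{equation}
\mathbb{E}_UQ_m\le\sum_{x,j}w_j2^{-M}\,
\mathbb{E}_U\bigl(2^M|\langle x|U^\dagger|a_j\rangle|^2\bigr)^m\le m! .
\end{equation}
Since $\pi$ is a product state, $I(X:B)\le D(\rho^U\|\pi)$. Data processing
gives $D(\rho^U\|\xi^U)\le D(\rho\|\xi)$. Averaging Eq.~\eqref{eq:triangle},
using the concavity of the logarithm and optimising over $\xi$, we obtain
\begin{equation}
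\beta\EB\le E_R+\frac{E_R+\ln m!}{m-1}.
\end{equation}
Take $m=M+1$. The bounds $E_R\le M\ln2$ and $(M+1)!\le(M+1)^M$ then yield
Eq.~\eqref{eq:holevo}.

\paragraph{Entropy produced by dephasing.}
Let $\omega$ be the state of all registers, and let $Q$ be one of its qubits.
Write $\Delta$ for complete dephasing of $Q$ in the $\sigma^z$ basis, and set
\begin{equation}
\omega_0=\Delta\omega,\qquad J=\omega-\omega_0,\qquad \omega_t=\omega_0+tJ .
\end{equation}
Dephasing with parameter $\lambda$ takes $\omega=\omega_1$ to $\omega_\lambda$.
Conjugation by $\sigma^z_Q$ fixes $\omega_0$ and reverses $J$. It follows that
$-\omega_0\le J\le\omega_0$, and that
$F(t):=D(\omega_t\|\omega_0)=S(\omega_0)-S(\omega_t)$.

We show that there is a probability measure $\mu$ on $[-1,1]$ with
\begin{equation}
F(t)=\int\phi(tr)\,d\mu(r),\qquad 0\le t\le1 .
\label{eq:mixture}
\end{equation}
This is a form of Mrs.\ Gerber's lemma~\cite{WynerZiv} with quantum side
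information, a setting studied in Ref.~\cite{HircheReeb}. We need it only as a
tool. We derive it from Frenkel's formula~\cite{Frenkel,HircheTomamichel},
which holds for any two states:
\begin{equation}
D(\rho\|\rho')=\int_1^\infty\Bigl[\frac{\Tr(\rho-\gamma\rho')_+}{\gamma}
+\frac{\Tr(\rho'-\gamma\rho)_+}{\gamma^2}\Bigr]d\gamma .
\label{eq:frenkel}
\end{equation}
Here the subscript $+$ denotes the positive part.

The function $G(v)=\Tr(J-v\omega_0)_+$ is convex, because it is a maximum of
affine functions of $v$. It equals $-v$ for $v\le-1$ and vanishes for $v\ge1$.
Its second derivative is therefore a probability measure $\mu$ on $[-1,1]$, and
$G(v)=\int(r-v)_+d\mu(r)$. The symmetry $J\to-J$ gives $G(-v)=G(v)+v$, so $\mu$
is even. For $t>0$ and $y=1+tr$, the same symmetry gives
\begin{align}
\Tr(\omega_t-\gamma\omega_0)_+&=t\,G\Bigl(\frac{\gamma-1}{t}\Bigr)
=\int(y-\gamma)_+\,d\mu,\\
\Tr(\omega_0-\gamma\omega_t)_+&=\gamma t\,G\Bigl(\frac{\gamma-1}{\gamma t}\Bigr)
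=\int(1-\gamma y)_+\,d\mu .
\end{align}
Insert these into Eq.~\eqref{eq:frenkel}. The integral over $\gamma$ equals
$y\ln y-y+1$, whose even part in $r$ is $\phi(tr)$. This proves
Eq.~\eqref{eq:mixture}.

The dephasing step produces entropy $\Sigma=F(1)-F(\lambda)$ and leaves the
coherence $\mathcal{C}:=D(\omega_\lambda\|\Delta\omega_\lambda)=F(\lambda)$.
Equations~\eqref{eq:mixture} and \eqref{eq:kappa} now give, for every
$\varepsilon\ge0$,
\begin{equation}
\beta\varepsilon+\Sigma
=\int\bigl[\beta\varepsilon+\phi(r)-\phi(\lambda r)\bigr]d\mu
\;\ge\;\kappa(\lambda,\varepsilon)\,\mathcal{C}.
\label{eq:dephase}
\end{equation}
The same holds for dephasing about the other two axes.

\paragraph{Entanglement carried by a link.}
Divide the registers other than $Q$ into two groups, $\mathsf L$ and
$\mathsf R$. For any state $\omega$, moving $Q$ from one group to the other
obeys~\cite{Streltsov,Chuan}
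\begin{equation}
E_R(\mathsf L:Q\mathsf R)\le E_R(\mathsf LQ:\mathsf R)+D(\omega\|\Delta\omega).
\label{eq:move}
\end{equation}
Indeed, if $\xi$ is separable across $\mathsf LQ:\mathsf R$, then $\Delta\xi$ is
separable across $\mathsf L:Q\mathsf R$, and
\[
D(\omega\|\Delta\xi)=D(\omega\|\Delta\omega)+D(\Delta\omega\|\Delta\xi)
\le D(\omega\|\Delta\omega)+D(\omega\|\xi).
\]

One use of a link consists of three successive dephasings of $Q$. Let
$\Sigma_a$ be the entropy produced by the dephasing about axis $a$, let
$\mathcal C_a$ be the coherence about that axis just after it, and put
$g=\min_a\mathcal C_a$.

Now consider any cut of the network. If the link does not cross the cut, its
use is a local operation and $E_R$ does not increase. If it does cross, we may
regard $Q$ as changing sides just after any one of the three dephasings, with
all the noise acting locally. By Eq.~\eqref{eq:move}, $E_R$ then increases by
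at most $g$. On the other hand, summing Eq.~\eqref{eq:dephase} over the three
axes, for any division of $\varepsilon$ among them, gives
\begin{equation}
\beta\varepsilon+\Sigma_x+\Sigma_y+\Sigma_z\ge\kappa_e^-\,g .
\label{eq:link}
\end{equation}
The number $g$ does not depend on the cut.

A link use may be conditioned on earlier outcomes. In that case, copy the
classical decision bit to both sides of the cut, which changes neither $S$ nor
$E_R$. The changes in both quantities are then averages over the two
branches~\cite{Flags}. The argument applies in each branch, and we replace $g$
and $\varepsilon$ by their averages.

\paragraph{Summation over cuts.}
Let $g_e$ be the sum of $g$ over all uses of link $e$. Every other step has
$\Sigma\ge0$, so Eq.~\eqref{eq:link} gives
$\beta\Wb\ge\sum_e\kappa_e^-g_e$.

For $0\le t<d^-$, let $\Lambda_t$ be the set of stations within
$\kappa^-$-distance $t$ of Alice. It contains Alice and excludes Bob. Across
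its boundary, $E_R$ starts at zero and can grow only when a boundary link is
used. Discarding everything except $A$ and $B$ is local, so
$E_R(A:B)\le\sum_{e\in\partial\Lambda_t}g_e$.

The distances from Alice to the two ends of a link $e$ differ by at most
$\kappa_e^-$. Hence $e$ lies in $\partial\Lambda_t$ for a range of $t$ of
length at most $\kappa_e^-$. Integrating over $t$, we find
\begin{equation}
d^-E_R(A:B)\le\sum_e\kappa_e^-g_e\le\beta\Wb .
\label{eq:ebit}
\end{equation}
With Eq.~\eqref{eq:holevo}, this is the first inequality of (I).

For the second, let $\Delta_U$ dephase $A$ in the basis selected by $U$, and
let $\omega$ be the global state before the readout. The readout produces
entropy
\[
D(\omega\|\Delta_U\omega)\ge D(\rho_{AB}\|\Delta_U\rho_{AB})\ge E_R(A:B),
\]
because $\Delta_U\rho_{AB}$ is separable. Equation~\eqref{eq:holevo} completes
the proof of (I).

\paragraph{Cost of the five-stage protocol.}
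We choose the code by the hashing argument~\cite{BDSW}, applied to two error
distributions at once. Fix a link and a distribution $q$, and write
$H'=H(q*P)\ge H(q)$. For $0<2\nu<\ln2-H'$, take
\begin{equation}
n=\Bigl\lceil\frac{M\ln2}{\ln2-H'-2\nu}\Bigr\rceil,
\qquad\text{so that}\qquad 2^{M-n}\le e^{-n(H'+2\nu)} .
\end{equation}
Under either $q^{\otimes n}$ or $(q*P)^{\otimes n}$, call an error likely if
its probability is at least $e^{-n(H'+\nu)}$. There are at most $e^{n(H'+\nu)}$
likely errors. By Hoeffding's inequality, the remaining errors have total
probability at most $e^{-cn}$ for some $c>0$. A likely error is misidentified
only if another likely error has the same syndrome. For a uniformly random
Clifford $V$, two distinct errors share a syndrome with probability
$(2^{n+M}-1)/(4^n-1)\le2^{M-n}$. Hence there is a $V$ for which the failure
probabilities of $\hat u$ and $\hat u'$ sum to
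\begin{equation}
\delta\le2\bigl(e^{-cn}+e^{-\nu n}\bigr)\le4e^{-bM},\qquad b=\min(c,\nu).
\end{equation}

By Eq.~\eqref{eq:code}, Stage 2 prepares the code state with the error
$\hat u(s(u))$, where $u\sim q^{\otimes n}$. Stage 3 adds an independent error
$v\sim P^{\otimes n}$. The state $\tau'$ of the received syndrome register is
thus exactly the distribution of $s(uv)$. The logical register suffers a Pauli
error, which is trivial whenever $\hat u(s(u))=u$ and $\hat u'(s(uv))=uv$. It
is therefore nontrivial with probability at most $\delta$.

A syndrome is a function of the error, so $S(\tau')\le nH'$. Fano's inequality
gives $S(\tau)\ge nH(q)-\ln2-\delta n\ln4$. The sender pays
$k_BT[(n-M)\ln2-S(\tau)]$, and the receiver recovers
$k_BT[(n-M)\ln2-S(\tau')]$. The net work $W_e$ spent on the link satisfies
\begin{equation}
\beta W_e=n\beta\varepsilon+S(\tau')-S(\tau)
\le n\bigl[\beta\varepsilon+H'-H(q)+\delta\ln4\bigr]+\ln2 .
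\end{equation}
Choose $q$ close to optimal in Eq.~\eqref{eq:weights}, then $\nu$ small, then
$M$ large. This gives $\beta W_e\le(\kappa_e^++\alpha/2)M\ln2$. There are
finitely many link types, so one value of $b$ and one lower limit on $M$ serve
for all of them.

After $N$ links, the Bell pairs carry a Pauli error that is nontrivial with
probability at most $4Ne^{-bM}$. Its entropy obeys
\begin{equation}
S_{\mathrm{err}}\le\ln2+4Ne^{-bM}M\ln4\le\tfrac{\alpha}{2}M\ln2
\end{equation}
once $M\ge C\ln(2N)$ with $C$ large enough.

Stage 1 costs $2Mk_BT\ln2$, and the free energy stored in $AB$ at the end of
distribution is $k_BT(2M\ln2-S_{\mathrm{err}})$. Thus
$\Wb=\sum_eW_e+k_BTS_{\mathrm{err}}$. For every $U$, both $X$ and $B$ are
maximally mixed. Given $X$, Bob holds a pure state subjected to the random
Pauli error, so its entropy is at most $S_{\mathrm{err}}$. Hence
$I(X:B)\ge M\ln2-S_{\mathrm{err}}$. The readout dephases $M$ qubits and
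produces entropy at most $M\ln2$. Stage 5 is reversible and releases
$k_BT[2M\ln2-S(XB)]=k_BT\,I(X:B)$. All registers are then thermal, which closes
the cycle and proves (II).

For (III), consider a dephasing link with $\lambda=1-2p$. Assigning all of
$\varepsilon$ to the $z$ axis gives $\kappa_e^-\ge\kappa(\lambda,\varepsilon)$.
Next, let $q$ be a $\sigma^z$ flip with probability $(1-r)/2$. Then
$H(q)=\ln2-\phi(r)$ and $H(q*P)=\ln2-\phi(\lambda r)$, so
$\kappa_e^+\le\kappa(\lambda,\varepsilon)$. Parts (I) and (II), applied to a
single link, give $\kappa_e^-\le\kappa_e^+$, so the three numbers coincide.
Equation~\eqref{eq:exact} follows from (I), and from (II) on a shortest path,
by letting $M\to\infty$ and then $\alpha\to0$.

\section{Results and Discussion}
\label{sec:results}

\subsection{Thermodynamic Horizon and Linear Cost}

Consider identical dephasing links, with Alice and Bob $N$ links apart, and
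write $\lambda=1-2p$. The network may be a line, a strip of any width or a
lattice of any dimension. In each case Eq.~\eqref{eq:exact} reads
\begin{equation}
\Wb=N\kappa\,\EB,\qquad\eta_{\max}=\frac1{2+N\kappa}.
\label{eq:linear}
\end{equation}
A closed isothermal cycle cannot yield net work. We therefore define the
horizon as the separation at which the bulk loss equals the delivered
ergotropy, which gives $N_{\max}=1/\kappa$.

The series in Eq.~\eqref{eq:phi} shows that
$\phi(\lambda r)\le\lambda^2\phi(r)$, with ratio tending to one as $r\to0$.
Together with the trial value $r=1$, this gives
\begin{equation}
\frac1{\lambda^2}-1+\frac{\beta\varepsilon}{\ln2-h(p)}
\;\le\;\kappa(\lambda,\varepsilon)\;\le\;
\frac{\beta\varepsilon+h(p)}{\ln2-h(p)},
\label{eq:sandwich}
\end{equation}
with equality on the left at $\varepsilon=0$. The two limiting horizons are
\begin{equation}
N_{\max}=\frac{(1-2p)^2}{4p(1-p)}\quad(\varepsilon=0),\qquad
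N_{\max}\simeq\frac{k_BT[\ln2-h(p)]}{\varepsilon}\quad
\bigl(\beta\varepsilon\gg h(p)\bigr).
\label{eq:horizon}
\end{equation}
The first is set by the noise alone and remains when the hardware is free. The
second is linear in the ratio of yield to hardware cost.

Causality does not add a second factor of $N$. Each link carries one block and
is then idle, so only the two end registers have to wait for signals to cross
the network. If their storage is noisy, each waiting step acts as one more link
in series and can be protected by Stages 2--4. A wait proportional to $N$ then
adds a cost proportional to $N$.

\subsection{Partial Correction of Errors}

The choice $r=1$ describes a code whose syndrome register is reset to a pure
state at every station. At $\varepsilon=0$ its cost per link, in units of
$\EB$, is $h(p)/[\ln2-h(p)]\sim p\log_2(1/p)$. This is the Landauer cost of the
syndrome, the kind of cost bounded in Ref.~\cite{Czartowski}. The optimum is
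$4p+O(p^2)$, which is smaller by a factor that diverges as $p\to0$. A new error
adds less entropy to a block that is already noisy, and this saving outweighs
the larger block size. At $\varepsilon=0$ the optimum is approached as $r\to0$,
at vanishing code rate. Any positive hardware cost selects a positive rate.

Tanabe's optimal classical memories also operate at a nonzero error density,
and their dilute, fast-repair limit has the same coefficient
$4$~\cite{Tanabe}. Part (III) shows that an ebit under weak dephasing costs no
more than such a classical bit. It also shows that distillation, feedback and
multipath routing cannot lower the cost.

\subsection{Depolarising and Circuit-Level Noise}

For a depolarising link, Eq.~\eqref{eq:sandwich} applied to each axis gives
$\kappa^-\ge\beta\varepsilon/\ln2+3[(1-4p/3)^{-1}-1]$.

For the upper bound, take $q$ depolarising with error probability $0.03$. Then
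$\ln2-H(q)>0.525$, and $q*P$ has error probability $0.03+0.96p$. The entropy is
concave in the error probability and has slope $\ln97$ at $0.03$. Hence
$H(q*P)-H(q)\le0.96\,p\ln97\le4.4p$, and for $p\le0.1$,
\begin{equation}
\frac{\beta\varepsilon}{\ln2}+4p\;\le\;\kappa^-\;\le\;\kappa^+\;\le\;
\frac{\beta\varepsilon+4.4p}{0.525-4.4p}.
\label{eq:depol}
\end{equation}
For $p\le0.015$ and every $\varepsilon$, the two ends differ by a factor of at
most $2.4$. We have not closed this gap.

The lower bound also covers lattices of noisy qubits such as the surface code.
Suppose that every layer of operations is preceded and followed by a layer of
depolarising noise of probability $p$ on all qubits, consecutive layers sharing
the noise between them. A layer consists either of nearest-neighbour unitary
gates, each costing $\varepsilon_g$, or of single-site operations such as
measurements and resets. Classical processing is unrestricted.

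Split each noise layer into two equal depolarising channels. A gate layer and
the two half-layers around it exchange no work apart from the hardware cost, so
we may carry them out gate by gate without changing their total entropy
production. A gate, together with the half-channels on one of its qubits, is
then a round trip of that qubit over a link with $\lambda_a=(1-4p/3)^{1/4}$ and
$\varepsilon=\varepsilon_g/2$. Since $3[(1-4p/3)^{-1/2}-1]\ge2p$, part (I)
gives
\begin{equation}
\Wb\ge N\Bigl(2p+\frac{\beta\varepsilon_g}{2\ln2}\Bigr)
\bigl[\EB-k_BT\ln(2M+2)\bigr]
\label{eq:circuit}
\end{equation}
for every code and decoder, where $N$ is the lattice distance between Alice and
Bob.

Part (II) assumes ideal stations and does not apply to this model. However,
below a constant noise threshold, the three-dimensional bus of Choe and
K\"onig~\cite{ChoeKoenig} creates a Bell pair with a constant-depth local
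circuit on $O(N\log^2N)$ qubits. Each qubit needs a bounded number of gates and
resets. The distance dependence of Eq.~\eqref{eq:circuit} is therefore optimal
up to a factor $\log^2N$.

\subsection{Comparison with the Surface-Code Demon}

Table~\ref{tab:comparison} compares the two analyses. The quadratic cost of
Ref.~\cite{AQ} is that of one schedule, in which the whole strip stays active
while the record is in transit. It is not a bound on other protocols.

\begin{table}[ht]
\centering
\caption{The surface-code demon and the optimal demon on dephasing links.}
\label{tab:comparison}
\begin{tabular}{lll}
\toprule
Element & Ref.~\cite{AQ} & This work\\
\midrule
Measurement & Fixed stabilisers & Random basis, announced late\\
Protocols covered & One monitored strip & All adaptive protocols and networks\\
Bulk cost & $\propto N^2$ & $N\kappa\,\EB$, optimal\\
Hardware-limited horizon & $\propto\varepsilon_m^{-1/2}$ &
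$\propto\varepsilon^{-1}$\\
Horizon with free hardware & Not determined & $(1-2p)^2/[4p(1-p)]$\\
Maximal efficiency & Not determined & $1/(2+N\kappa)$\\
\bottomrule
\end{tabular}
\end{table}

We compare scalings and not the quoted value $N_{\max}\approx78$. That value
uses $\Delta E=146.5$ in units of the stabiliser coupling, whereas the bound
$\EB\le Mk_BT\ln2$ stated in the same work is below $10$ for its parameters. If
one nevertheless credits an arbitrary energy $\Delta E$ to each delivered
qubit, our protocol breaks even at $N=\Delta E/(\kappa k_BT\ln2)$. This is
linear in $\Delta E$, where Ref.~\cite{AQ} has a square root.

The bounds also apply to entanglement distribution itself. By
Eq.~\eqref{eq:ebit} and Stages 1--4, the minimal dissipation per ebit on a
dephasing network is $d\,k_BT\ln2$. This cost credits all recoverable free
energy, and so differs from the energy consumption of Ref.~\cite{Horodecki}. As
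$\varepsilon\to\infty$ it counts only channel uses, and
Eq.~\eqref{eq:sandwich} recovers the known two-way capacity $1-h(p)/\ln2$ of
the dephasing channel~\cite{PLOB}. Our use of cuts follows the converse bounds
for network capacities~\cite{Pirandola}, with dissipation taking the place of
channel uses.

\section{Conclusion}
\label{sec:conclusion}

We have determined how the minimal cost of a nonlocal Maxwell demon grows with
distance. First, ergotropy teleported in a late-chosen basis requires
entanglement, and each noisy link dissipates in proportion to the entanglement
it carries. Second, stabiliser codes with mixed syndrome registers achieve a
linear cost, which is exactly optimal for dephasing links. Third, the maximal
efficiency on such links is $1/(2+N\kappa)$ and the horizon is $1/\kappa$.
These laws replace the quadratic cost and the square-root horizon.

The lower bounds hold at every block size and for imperfect stations. Attaining
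them requires ideal quasi-static stations, and we have not addressed the
complexity of their decoders. Open problems include the exact coefficient for
depolarising noise, the optimum when the stations are themselves noisy, and the
extension to nondegenerate carriers that exchange energy with the bath.

\section*{Data Availability}
All results are analytic, and no data were generated.

\begin{thebibliography}{99}
\bibitem{Landauer} R. Landauer, IBM J. Res. Dev. \textbf{5}, 183 (1961).
\bibitem{Bennett} C. H. Bennett, Int. J. Theor. Phys. \textbf{21}, 905 (1982).
\bibitem{SagawaUeda} T. Sagawa and M. Ueda, Phys. Rev. Lett. \textbf{100},
080403 (2008).
\bibitem{Allahverdyan} A. E. Allahverdyan, R. Balian and Th. M. Nieuwenhuizen,
Europhys. Lett. \textbf{67}, 565 (2004).
\bibitem{Francica} G. Francica, J. Goold, F. Plastina and M. Paternostro, npj
Quantum Inf. \textbf{3}, 12 (2017).
\bibitem{Hotta} M. Hotta, Phys. Lett. A \textbf{372}, 5671 (2008).
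\bibitem{Repeater} M. Y. Abd-Rabbou, I. Siddique, S. Haddadi and C.-F. Qiao,
arXiv:2601.18327.
\bibitem{AQ} M. Y. Abd-Rabbou and C.-F. Qiao, \emph{Nonlocal topological Maxwell
demon teleporting ergotropy via surface-code quantum error correction},
arXiv:2605.14924.
\bibitem{RBH} R. Raussendorf, S. Bravyi and J. Harrington, Phys. Rev. A
\textbf{71}, 062313 (2005).
\bibitem{ChoeKoenig} S. H. Choe and R. K\"onig, \emph{Long-range data
transmission in a fault-tolerant quantum bus architecture}, arXiv:2209.09774.
\bibitem{Harley} D. Harley and R. K\"onig, arXiv:2604.05870.
\bibitem{Horodecki} K. Horodecki, M. Winczewski, L. Sikorski, P. Mazurek,
M. Czechlewski and R. Yehia, \emph{Quantification of the energy consumption of
entanglement distribution}, arXiv:2507.23108.
\bibitem{Czartowski} J. Czartowski and F. C. Binder, \emph{Energetic costs of
subspace quantum error correction}, arXiv:2609.03825.
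\bibitem{Freitas} N. Freitas, P. E. Harunari and M. Esposito, arXiv:2609.25934.
\bibitem{Tanabe} K. Tanabe, \emph{Thermodynamic limits of information storage
under persistent noise}, arXiv:2611.35518.
\bibitem{ReebWolf} D. Reeb and M. M. Wolf, New J. Phys. \textbf{16}, 103011
(2014).
\bibitem{Skrzypczyk} P. Skrzypczyk, A. J. Short and S. Popescu, Nat. Commun.
\textbf{5}, 4185 (2014).
\bibitem{Beyer} K. Beyer, K. Luoma and W. T. Strunz, Phys. Rev. Lett.
\textbf{123}, 250606 (2019).
\bibitem{Roy} S. Roy, P. Halder, T. Guha and H. Jeong, arXiv:2608.23372.
\bibitem{VedralPlenio} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57},
1619 (1998).
\bibitem{JRW} R. Jozsa, D. Robb and W. K. Wootters, Phys. Rev. A \textbf{49},
668 (1994).
\bibitem{Araki} H. Araki, Lett. Math. Phys. \textbf{19}, 167 (1990).
\bibitem{Mosonyi} M. Mosonyi and T. Ogawa, Commun. Math. Phys. \textbf{355},
373 (2017).
\bibitem{FrankLieb} R. L. Frank and E. H. Lieb, J. Math. Phys. \textbf{54},
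122201 (2013); S. Beigi, \emph{ibid.} \textbf{54}, 122202 (2013).
\bibitem{WynerZiv} A. D. Wyner and J. Ziv, IEEE Trans. Inf. Theory \textbf{19},
769 (1973).
\bibitem{HircheReeb} C. Hirche and D. Reeb, arXiv:1706.09752.
\bibitem{Frenkel} P. E. Frenkel, Quantum \textbf{7}, 1102 (2023).
\bibitem{HircheTomamichel} C. Hirche and M. Tomamichel, arXiv:2306.12343,
Corollary 2.3.
\bibitem{Streltsov} A. Streltsov, H. Kampermann and D. Bru\ss, Phys. Rev. Lett.
\textbf{108}, 250501 (2012).
\bibitem{Chuan} T. K. Chuan, J. Maillard, K. Modi, T. Paterek, M. Paternostro
and M. Piani, Phys. Rev. Lett. \textbf{109}, 070501 (2012).
\bibitem{Flags} M. Horodecki, Open Syst. Inf. Dyn. \textbf{12}, 231 (2005).
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and
W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani and L. Banchi, Nat.
Commun. \textbf{8}, 15043 (2017).
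\bibitem{Pirandola} S. Pirandola, Commun. Phys. \textbf{2}, 51 (2019).
\end{thebibliography}

\end{document}
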